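\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gpl}{\mathsf{Gpl}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\SSpec}{\mathrm{SSpec}}

\begin{document}

\title[The Harish-Chandra equivalence for group superschemes]
{A short proof of the Harish-Chandra equivalence for group superschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

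\begin{abstract}
We give a short proof of the theorem of Masuoka and Zubkov that locally
algebraic group superschemes over a field of characteristic different from $2$
are equivalent to Harish-Chandra pairs. A group superscheme is split by a
fixed-point argument for the parity involution, and it is rebuilt from the
group-like elements of its enveloping superalgebra. As an application, we
construct the quotient of an algebraic group superscheme by a closed group
super-subscheme from explicit charts.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to simplify the proof of the main theorem of Masuoka and Zubkov
\cite[Theorem 12.10]{MZ}. It says that, over any field of characteristic
different from $2$, the functor
\[\Phi:\GG\mapsto(\GG_{ev},\Lie(\GG)_1)\]
is an equivalence from the category of group superschemes locally of finite
type to the category of Harish-Chandra pairs. We prove it in this generality.
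In particular, the groups need not be affine, smooth or quasi-compact, and
characteristic $3$ is allowed.

For Lie supergroups the equivalence goes back to Kostant \cite{Kostant} and
Koszul \cite{Koszul}. For affine algebraic supergroups it was proved by Carmeli
and Fioresi \cite{CF} in characteristic zero and by Masuoka \cite{M12} in every
characteristic other than $2$. Both proofs use the tensor product decomposition
of Hopf superalgebras from \cite{M05}. Gavarini \cite{Gav} then built the
quasi-inverse from generators and relations, and Masuoka and Shibata
\cite{MS17,MS18} refined his results. The proof in \cite{MZ} carries this
construction over to non-affine groups.

There are two things to prove. The first is that every $\GG$ splits, as a
superscheme, into the product of $\GG_{ev}$ and an odd affine space. In
\cite{MZ} this requires a functor $\mathsf{gr}$ on superschemes, the structure
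of $\mathsf{gr}(\GG)$, and a canonical form for elements of the hyperalgebra.
We use instead the automorphism $\sigma$ of $\GG(R)$ induced by changing the
sign of the odd elements of $R$. Its fixed points form $\GG_{ev}(R)$. Splitting
a point thus amounts to correcting it by an odd factor until it is fixed. Over
a square-zero extension, the correction is the solution of an equation
$2\beta=z$.

The second is that every pair comes from a group superscheme. In
\cite{Gav,MS18,MZ} one takes a group generated by certain elementary elements,
and derives a normal form from their commutation relations. We take the group
of \emph{all} group-like elements of $R\otimes U(\g)$. The
Poincar\'e--Birkhoff--Witt theorem writes $U(\g)$ as a tensor product of
coalgebras, and group-like elements of a tensor product factor uniquely. This
is already the normal form. No presentation is needed, so no relations have to
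be checked against the action of the even group.

Beyond the basic language of superschemes and Hopf superalgebras, the only
result quoted in the proof of the equivalence is the
Poincar\'e--Birkhoff--Witt theorem, on which the earlier proof also depends.
Several ideas are borrowed. The quotient of a semi-direct product in Section 4
is the \emph{base extension of groups} of \cite[Section 2]{MS18}. The coalgebra
decomposition of $U(\g)$ appears in \cite[Section 3]{MS17}. Distributions are
classical \cite[II, \S 4]{DG} and are also used in \cite{MZ}. The argument with
$\sigma$ is modelled on the Cartan decomposition, and on the decomposition of a
group of odd order under an automorphism of order two \cite[Chapter 10]{Gor}.
The analogy between the splitting and the Cartan decomposition was noted in
\cite{FG}, but we do not know of an earlier proof by this argument.

The splitting also gives a short proof that the sheaf quotient $\GG/\HH$ of an
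algebraic group superscheme is a superscheme of finite type
\cite[Theorem 14.1]{MZ}. For affine $\GG$ this was proved in \cite{MZ11}, and
again in \cite{MT} with an explicit description of the structure sheaf; see
\cite{CS} for other tensor categories. The proof in \cite{MZ} reduces to the
method of \cite{MT} through the structure theory of non-affine algebraic
groups. We need only the existence of $\GG_{ev}/\HH_{ev}$.

The paper is arranged as follows. The first section treats the parity
involution and group-like elements. The second collects the facts about
distributions that we need. The splitting is proved in the third section and
the equivalence in the fourth. The fifth section, on quotients, is independent
of the fourth.

\section{Superschemes and group-like elements}

\subsection{The parity involution}

The ground field $\Bbbk$ has characteristic different from $2$. Tensor products
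and duals of superspaces obey the sign rule. The letter $R$ always denotes a
super-commutative superalgebra. We put $J_R=RR_1$, and $M_R=R\otimes M$ for a
superspace $M$. If $R$ is finitely generated, then $J_R$ is nilpotent.

We identify superschemes with their functors of points. An ordinary scheme
$\sX$ is regarded as a purely even superscheme, so that $\sX(R)=\sX(R_0)$. The
odd affine space $\Aff^{0|n}$ is given by $\Aff^{0|n}(R)=(R_1)^n$. For a
superscheme $\XX$, the odd local functions cut out a closed subscheme
$\XX_{ev}$ with the same underlying space. A group superscheme is
\emph{(locally) algebraic} if it is (locally) of finite type over $\Bbbk$.

Let $\sigma$ be the automorphism $r_0+r_1\mapsto r_0-r_1$ of $R$. We also write
$\sigma$ for the induced involution of $\XX(R)$. If $\XX$ is a group
superscheme, it is a group automorphism.

\begin{lm}\label{fixed}
The set of fixed points of $\sigma$ in $\XX(R)$ is $\XX_{ev}(R)$.
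\end{lm}
\begin{proof}
The morphisms $x,\sigma(x):\SSpec(R)\to\XX$ agree on underlying spaces, and
$\sigma(x)^*f=(-1)^{|f|}x^*f$ for homogeneous local functions $f$. Since $2$ is
invertible, they are equal if and only if $x^*$ kills all odd functions.
\end{proof}

\subsection{Group-like elements}

For a cocommutative super-coalgebra $C$, define a functor $\Gpl(C)$ by
\[\Gpl(C)(R)=\{c\in (C_R)_0\mid \Delta(c)=c\otimes_R c,\ \varepsilon(c)=1\}.\]
If $C$ is finite-dimensional, this is the set of superalgebra maps $C^*\to R$.
The tensor product is the coproduct of super-commutative superalgebras, and
every super-coalgebra is the directed union of finite-dimensional ones. Hence
we have an isomorphism
\begin{equation}\label{product}
\Gpl(C)\times\Gpl(C')\simeq\Gpl(C\otimes C'),\qquad (c,c')\mapsto c\otimes_R c'.
\end{equation}

If $C$ is a Hopf superalgebra, then $\Gpl(C)$ is a group functor. Let
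$y,z\in C$ be homogeneous primitive elements, and let $\xi,\eta\in R$ satisfy
$|\xi|=|y|$, $|\eta|=|z|$ and $\xi^2=\eta^2=0$. Then $1+\xi y$ is group-like
with inverse $1-\xi y$. Multiplying out gives
\begin{equation}\label{commutator}
(1+\xi y)(1+\eta z)(1-\xi y)(1-\eta z)=1+(-1)^{|y||z|}\xi\eta\,[y,z],
\end{equation}
where $[y,z]=yz-(-1)^{|y||z|}zy$.

\subsection{Enveloping superalgebras}

Lie superalgebras are assumed to be finite-dimensional and to satisfy
$[[v,v],v]=0$ for odd $v$. This follows from the Jacobi identity except in
characteristic $3$. The enveloping superalgebra $U(\g)$ is a cocommutative Hopf
superalgebra in which $\g$ is primitive. We use the
Poincar\'e--Birkhoff--Witt theorem in the following form
(see \cite[Chapter 3]{BMPZ} or \cite[Proposition 3.4]{MS17}).

\begin{theorem}\label{PBW}
Let $v_1,\ldots,v_n$ be a basis of $\g_1$. Then $U(\g)$ is a free left
$U(\g_0)$-module with basis $v_{i_1}\cdots v_{i_r}$, where
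$i_1<\cdots<i_r$ and $r\geq0$.
\end{theorem}

In particular, $\g$ and $U(\g_0)$ embed in $U(\g)$. Set
$\Sigma_{\g}=\Gpl(U(\g))$, and
\begin{equation}\label{E}
E(a)=(1+a_1v_1)\cdots(1+a_nv_n)\quad\text{for } a=(a_1,\ldots,a_n)\in(R_1)^n.
\end{equation}

\begin{lm}\label{normal form}
Every element of $\Sigma_{\g}(R)$ equals $fE(a)$ for unique
$f\in\Sigma_{\g_0}(R)$ and $a\in(R_1)^n$.
\end{lm}
\begin{proof}
The subspace $C_i=\Bbbk1\oplus\Bbbk v_i$ is a subcoalgebra of $U(\g)$, and
$\Gpl(C_i)(R)=1+R_1v_i$. The multiplication map
\[U(\g_0)\otimes C_1\otimes\cdots\otimes C_n\to U(\g)\]
is a morphism of super-coalgebras, because $U(\g)$ is a Hopf superalgebra. It
is bijective by Theorem \ref{PBW}. Now apply \eqref{product}.
\end{proof}

\section{Distributions on a group superscheme}

Let $\XX$ be a superscheme locally of finite type with a marked $\Bbbk$-point
$e$, and let $\m$ be the maximal ideal of $\mathcal{O}_e$. The infinitesimal
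neighborhoods $\NN_r(\XX)=\SSpec(\mathcal{O}_e/\m^{r+1})$ are finite closed
super-subschemes of $\XX$. The distributions at $e$ form a cocommutative
super-coalgebra
\[D(\XX)=\bigcup_{r\geq 0}(\mathcal{O}_e/\m^{r+1})^*,\qquad\text{with}\qquad
\Gpl(D(\XX))=\bigcup_{r\geq0}\NN_r(\XX)\subseteq\XX.\]
The functor $D$ takes products of pointed superschemes to tensor products,
since
\[\NN_r(\XX\times\YY)\subseteq\NN_r(\XX)\times\NN_r(\YY)\subseteq
\NN_{2r}(\XX\times\YY).\]

Now let $\GG$ be a locally algebraic group superscheme, marked by its identity,
and put $\sG=\GG_{ev}$. By the above, $D(\GG)$ is a Hopf superalgebra and
$\Gpl(D(\GG))$ is a group subfunctor of $\GG$. \emph{We regard group-like
elements of $D(\GG)_R$ as points of $\GG(R)$.} Their products can be computed
in either place.

The primitive elements of $D(\GG)$ form the space $\g=\Lie(\GG)=(\m/\m^2)^*$.
It is a Lie superalgebra under the super-commutator; note that
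$[[v,v],v]=[2v^2,v]=0$ for odd $v$. Its even part is $\Lie(\sG)$. By
\eqref{commutator}, this is the usual bracket given by group commutators.

Let $A$ be a commutative algebra and $g\in\sG(A)$. Conjugation by $g$ is an
automorphism of the group superscheme $\GG_A$ over $A$. It fixes the unit
section, so it preserves the neighborhoods $\NN_r(\GG)_A$ of that section.
Hence it induces a Hopf superalgebra automorphism $\Ad(g)$ of $D(\GG)_A$, which
acts on group-like elements as conjugation by $g$. Restricting to primitive
elements, we get an action of $\sG$ on $\g$ by Lie superalgebra automorphisms,
with
\begin{equation}\label{Ad}
g(1+\eta z)g^{-1}=1+\eta\,\Ad(g)z
\end{equation}
for $z\in\g$ and $\eta$ as in \eqref{commutator}. Take $g=1+\xi y$ with
$y\in\g_0$ and compare with \eqref{commutator}. This shows that the
differential of $\Ad$ sends $y$ to $[y,-]$.

\begin{lm}\label{kernel}
If $I$ is a super-ideal of $R$ with $I^2=0$, then the kernel of
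$\GG(R)\to\GG(R/I)$ is $1+(I\otimes\g)_0$.
\end{lm}
\begin{proof}
A point of the kernel maps the whole space $\SSpec(R)$ to $e$. It is therefore
a superalgebra map $\mathcal{O}_e\to R$ which takes $\m$ into $I$. Such maps
kill $\m^2$, and they correspond to the even linear maps $\m/\m^2\to I$.
\end{proof}

The inclusion $\g\subseteq D(\GG)$ extends to a Hopf superalgebra map
$U(\g)\to D(\GG)$. On group-like elements it gives a homomorphism of group
functors
\[j_{\GG}:\Sigma_{\g}\to\GG.\]
It takes the element \eqref{E} to the point of $\GG(R)$ given by the same
formula, which we also denote by $E(a)$.

\begin{lm}\label{j}
The homomorphism $j_{\GG}$ has the following properties.
\begin{enumerate}
\item It is natural in $\GG$.
\item $j_{\GG}(\Ad(g)s)=g\,j_{\GG}(s)\,g^{-1}$ for $g\in\sG(R)$ and
$s\in\Sigma_{\g}(R)$.
\item Let $M$ be a finite-dimensional $\sG$-module, made into a
$U(\g_0)$-module by differentiation. Then $f\in\Sigma_{\g_0}(R)$ and
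$j_{\sG}(f)\in\sG(R)$ act on $M_R$ by the same operator.
\end{enumerate}
\end{lm}
\begin{proof}
The map $U(\g)\to D(\GG)$ is natural in $\GG$ and commutes with $\Ad(g)$,
because both statements can be checked on the generating subspace $\g$. This
proves (1) and (2).

Let $\rho:\sG\to\mathrm{GL}(M)$ be the representation in (3). Applying
distributions to its matrix coefficients gives a linear map
$\rho_*:D(\sG)\to\mathrm{End}(M)$. It is an algebra map, since
$\rho(gh)=\rho(g)\rho(h)$. It restricts to $\mathrm{d}\rho$ on $\g_0$, so its
composite with $U(\g_0)\to D(\sG)$ is the action of $U(\g_0)$. On a group-like
element, $\rho_*$ is the value of $\rho$ at the corresponding point. This
proves (3).
\end{proof}

\section{The splitting of a group superscheme}

\begin{theorem}\label{splitting}
Let $\GG$ be a locally algebraic group superscheme, let $\sG=\GG_{ev}$, and let
$v_1,\ldots,v_n$ be a basis of $\g_1$. Then
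\[\sG\times\Aff^{0|n}\to\GG,\qquad (g,a)\mapsto gE(a),\]
is an isomorphism of superschemes.
\end{theorem}
\begin{proof}
The inverse image of an affine open $\mathbb{U}\subseteq\GG$ is
$\mathbb{U}_{ev}\times\Aff^{0|n}$, and both are spectra of finitely generated
superalgebras. By Yoneda's lemma, it suffices to prove bijectivity on
$R$-points for finitely generated $R$. By Lemma \ref{fixed}, it is then enough
to prove the following.

\smallskip
\emph{If $J_R^{r+1}=0$ and $x\in\GG(R)$, then there is exactly one
$a\in(R_1)^n$ such that $xE(a)^{-1}$ is fixed by $\sigma$.}
\smallskip

We use induction on $r$. If $r=0$, then $R_1=0$ and the claim is trivial. Let
$r\geq1$ and $I=J_R^r$, so that $IR_1=0$ and $I^2=0$. By induction there is a
unique solution over $R/I$. Lift it to $a\in(R_1)^n$ and put $y=xE(a)^{-1}$.
By Lemma \ref{kernel},
\[\sigma(y)^{-1}y=1+z,\qquad z\in(I_0\otimes\g_0)\oplus(I_1\otimes\g_1).\]
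The involution $\sigma$ takes the left side to its inverse. Thus
$\sigma(z)=-z$, which means that $z\in I_1\otimes\g_1$.

Any solution over $R$ has the form $a+b$ with $b\in(I_1)^n$. Put
$\beta=\sum_i b_iv_i$. Since $IR_1=0$, we have $E(a+b)=(1+\beta)E(a)$. Hence
$y'=xE(a+b)^{-1}$ equals $y(1-\beta)$, and
\[\sigma(y')^{-1}y'=(1-\beta)(1+z)(1-\beta)=1+z-2\beta.\]
So $a+b$ is a solution if and only if $2\beta=z$. This holds for exactly one
$b$.
\end{proof}

\section{The fundamental equivalence}

\subsection{Harish-Chandra pairs}

A \emph{Harish-Chandra pair} $(\sG,\sV)$ consists of a locally algebraic group
scheme $\sG$, a finite-dimensional $\sG$-module $\sV$, and a symmetric
$\sG$-equivariant bilinear map $[\ ,\ ]:\sV\times\sV\to\Lie(\sG)$ such that
$[v,v]\cdot v=0$ for all $v\in\sV$. The dot denotes the differential of the
action. A morphism $(\sG,\sV)\to(\sG',\sV')$ consists of a homomorphism
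$\phi:\sG\to\sG'$ and a $\phi$-equivariant linear map $u:\sV\to\sV'$ such that
$[uv,uw]=\mathrm{d}\phi([v,w])$.

By Section 2, the rule $\Phi(\GG)=(\GG_{ev},\g_1)$, with the adjoint action and
the bracket of $\g$, is a functor from locally algebraic group superschemes to
Harish-Chandra pairs.

Conversely, a pair $(\sG,\sV)$ gives a Lie superalgebra $\g$ with
$\g_0=\Lie(\sG)$, $\g_1=\sV$ and $[y,v]=-[v,y]=y\cdot v$ for $y\in\g_0$,
$v\in\sV$. Indeed, the Jacobi identity with at most one odd argument says that
$\sV$ is a module over the Lie algebra $\g_0$. With two odd arguments it is the
differential of the equivariance condition. With three it is the polarization
of $[v,v]\cdot v=0$. The group $\sG$ acts on $\g$ by automorphisms, and the
differential of this action is $y\mapsto[y,-]$. For the pair $\Phi(\GG)$ we
recover $\Lie(\GG)$ with its adjoint action.

\subsection{The group superscheme of a pair}

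Fix a pair $(\sG,\sV)$ with Lie superalgebra $\g$, and a basis
$v_1,\ldots,v_n$ of $\sV$. Write
\[\Sigma=\Sigma_{\g},\qquad \sF=\Sigma_{\g_0}\subseteq\Sigma,\qquad
j=j_{\sG}:\sF\to\sG.\]
The group $\sG(R)$ acts on the Hopf superalgebra $U(\g)_R$. Hence it acts on
$\Sigma(R)$, preserving $\sF(R)$. We denote this action by $s\mapsto{}^gs$.

\begin{lm}\label{crossed}
For $g\in\sG(R)$, $f\in\sF(R)$ and $s\in\Sigma(R)$ we have
\[j({}^gf)=g\,j(f)\,g^{-1}\qquad\text{and}\qquad{}^{j(f)}s=fsf^{-1}.\]
\end{lm}
\begin{proof}
The first formula is Lemma \ref{j}(2) for $\sG$. For the second, let $U(\g_0)$
act on $U(\g)$ by $u\triangleright t=\sum u_{(1)}tS(u_{(2)})$, where $S$ is the
antipode. An element $y\in\g_0$ acts as $[y,-]$. So $\g$ is a submodule, and
its module structure is the differential of the action of $\sG$. By Lemma
\ref{j}(3),
\[{}^{j(f)}z=f\triangleright z=fzf^{-1}\quad\text{for } z\in\g_R.\]
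Two $R$-algebra automorphisms of $U(\g)_R$ which agree on $\g_R$ are equal.
\end{proof}

Form the semi-direct product $\sG(R)\ltimes\Sigma(R)$, in which
$g\cdot s\cdot g^{-1}={}^gs$. For $f\in\sF(R)$ put
$\kappa(f)=j(f)\cdot f^{-1}$. By Lemma \ref{crossed}, $\kappa(f)$ commutes with
$\Sigma(R)$, and $g\cdot\kappa(f)\cdot g^{-1}=\kappa({}^gf)$ for $g\in\sG(R)$.
Moreover,
\[\kappa(f)\kappa(f')=j(f)\cdot\kappa(f')\cdot f^{-1}=\kappa(ff').\]
Thus $\kappa(\sF(R))$ is a normal subgroup, and we can define a group functor
\[\Gamma(R)=\bigl(\sG(R)\ltimes\Sigma(R)\bigr)/\kappa(\sF(R)).\]

\begin{pr}\label{representable}
The map $\sG\times\Aff^{0|n}\to\Gamma$ which sends $(g,a)$ to the class of
$g\cdot E(a)$ is an isomorphism of functors. In particular, $\Gamma$ is a
locally algebraic group superscheme.
\end{pr}
\begin{proof}
We have
\[g\cdot E(a)\cdot\kappa(f)=\bigl(g\,j(f)\bigr)\cdot\bigl(f^{-1}E(a)\bigr).\]
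By Lemma \ref{normal form}, every element of $\sG(R)\ltimes\Sigma(R)$ has this
form for a unique triple $(g,a,f)$. So every coset of $\kappa(\sF(R))$ contains
exactly one element $g\cdot E(a)$.
\end{proof}

The definition of $\Gamma$ does not involve the basis. A morphism of pairs
$(\phi,u)$ gives a $\phi$-equivariant morphism $\mathrm{d}\phi\oplus u$ of Lie
superalgebras, and hence a homomorphism of the semi-direct products. This
homomorphism commutes with $\kappa$ by Lemma \ref{j}(1). Therefore
$\Psi(\sG,\sV)=\Gamma$ is a functor.

\begin{theorem}\label{main}
The functor $\Phi$ is an equivalence from the category of locally algebraic
group superschemes to the category of Harish-Chandra pairs, with quasi-inverse
$\Psi$.
\end{theorem}
\begin{proof}
Let $\GG$ be a locally algebraic group superscheme and $\sG=\GG_{ev}$. By Lemma
\ref{j}(2), the map
\[\sG\ltimes\Sigma_{\g}\to\GG,\qquad g\cdot s\mapsto g\,j_{\GG}(s),\]
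is a homomorphism. By Lemma \ref{j}(1), it is natural in $\GG$, and $j_{\GG}$
restricts to $j_{\sG}$ on $\Sigma_{\g_0}$. So it kills every $\kappa(f)$ and
induces a natural homomorphism $\Psi\Phi(\GG)\to\GG$. In the coordinates of
Proposition \ref{representable}, this is $(g,a)\mapsto gE(a)$. It is an
isomorphism by Theorem \ref{splitting}.

Conversely, let $\Gamma=\Psi(\sG,\sV)$. Proposition \ref{representable}
identifies $\sG$ with $\Gamma_{ev}$. It also identifies $\Lie(\Gamma)_1$ with
the tangent space of $\Aff^{0|n}$ at the origin. For $\xi\in R_1$ and
$c_i\in R_0$ we have $E(\xi c_1,\ldots,\xi c_n)=1+\xi\sum_i c_iv_i$. Hence
there is a linear isomorphism $\iota:\sV\to\Lie(\Gamma)_1$ characterized as
follows: for $\xi\in R_1$ and $v\in R_0\otimes\sV$, the class of
$1+\xi v\in\Sigma(R)$ is the point $1+\xi\iota(v)$ of $\Gamma$. This
description shows that $\iota$ is natural in the pair.

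Let $A$ be a commutative algebra, $g\in\sG(A)$, and $R=A[\xi]$ with $\xi$ an
odd variable. In the semi-direct product,
$g\cdot(1+\xi v)\cdot g^{-1}=1+\xi\,gv$. Comparing with \eqref{Ad} for
$\Gamma$, we see that $\iota$ is $\sG$-equivariant.

Finally, let $R=\Bbbk[\xi,\eta]$ with $\xi,\eta$ odd variables, and let
$v,w\in\sV$. By \eqref{commutator} in $U(\g)$, the commutator of $1+\xi v$ and
$1+\eta w$ is $1-\xi\eta[v,w]\in\sF(R)$. Its class in $\Gamma(R)$ equals its
image under $j$, which is the point $1-\xi\eta[v,w]$ of $\sG$. By
\eqref{commutator} in $D(\Gamma)$, the same class is
$1-\xi\eta[\iota(v),\iota(w)]$. So $\iota$ preserves the bracket, and we have a
natural isomorphism $(\sG,\sV)\simeq\Phi\Psi(\sG,\sV)$.
\end{proof}

\section{An application to sheaf quotients}

Let $\GG$ be an algebraic group superscheme and $\HH$ a closed group
super-subscheme. Put $\Phi(\GG)=(\sG,\sV)$ and $\Phi(\HH)=(\sH,\sW)$. The sheaf
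quotient $\GG/\HH$ is the sheafification of $R\mapsto\GG(R)/\HH(R)$ in the fppf
topology.

\begin{theorem}\label{quotient}
The sheaf $\GG/\HH$ is a superscheme of finite type, and the morphism
$\GG\to\GG/\HH$ is faithfully flat.
\end{theorem}

We use two known facts. The first is that superschemes are fppf sheaves (see
\cite{MZ11}). The second is the classical theorem \cite[III, \S 3, 5.4]{DG},
\cite[Exp.~VI$_{\mathrm A}$, 3.2]{SGA3}: the sheaf $\sX=\sG/\sH$ is a scheme of
finite type, $\pi:\sG\to\sX$ is faithfully flat, and the non-empty fibres of
$\pi$ on $R$-points are the cosets $g\sH(R)$.

Choose bases $v_1,\ldots,v_n$ of $\sV$ and $w_1,\ldots,w_m$ of $\sW$. Let
$T\subseteq\{1,\ldots,n\}$ have $n-m$ elements. Let $\sG_T$ be the open
subscheme of $\sG$ on which the vectors $\Ad(g)^{-1}v_i$, $i\in T$, form a
basis of $\sV/\sW$. These open sets cover $\sG$, since a spanning set over a
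field contains a basis. They are stable under right multiplication by $\sH$,
since $\sH$ preserves $\sW$. As $\pi$ is open and surjective,
$\sG_T=\pi^{-1}(\sX_T)$ for an open covering $\{\sX_T\}$ of $\sX$.

Let $\GG_T$ be the open super-subscheme of $\GG$ with the same underlying space
as $\sG_T$. Write $E_T(a)$ and $E_{\sW}(b)$ for the products \eqref{E} formed
with $(v_i)_{i\in T}$ and with $(w_l)_{1\leq l\leq m}$.

\begin{lm}\label{chart}
The morphism
\[\Aff^{0|n-m}\times\sG_T\times\Aff^{0|m}\to\GG_T,\qquad
(a,g,b)\mapsto E_T(a)\,g\,E_{\sW}(b),\]
is an isomorphism.
\end{lm}
\begin{proof}
Identify $\GG_T$ with $\sG_T\times\Aff^{0|n}$ by Theorem \ref{splitting}. The
morphism is the identity on $\sG_T$. So over an affine open
$\mathrm{Spec}(A)\subseteq\sG_T$ it is given by an endomorphism $\psi$ of
$B=A\otimes\Lambda$, where $\Lambda$ is the exterior algebra on $n$ generators.
Put $J=J_B$. If $J_R^2=0$, then
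\[E_T(a)\,g\,E_{\sW}(b)=
g\Bigl(1+\sum_{i\in T}a_i\Ad(g)^{-1}v_i+\sum_l b_lw_l\Bigr)=gE(c).\]
By the definition of $\sG_T$, the tuple $c$ is obtained from $(a,b)$ by an
invertible matrix of functions of $g$. Taking $R=B/J^2$, we see that $\psi$
induces the identity of $B/J=A$ and an automorphism of the $A$-module $J/J^2$.
Hence it is bijective on each exterior power $J^r/J^{r+1}$ of $J/J^2$. Since
$J$ is nilpotent, $\psi$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
Put $\YY_T=\Aff^{0|n-m}\times\sX_T$. By Lemma \ref{chart} we can define
\[q_T:\GG_T\to\YY_T,\qquad E_T(a)\,g\,E_{\sW}(b)\mapsto(a,\pi(g)).\]
This morphism is faithfully flat and of finite presentation, because $\pi$ is.
By Theorem \ref{splitting} for $\HH$, the coset $x\HH(R)$ of
$x=E_T(a)\,g\,E_{\sW}(b)$ is
\[E_T(a)\,g\,\HH(R)=
\{E_T(a)\,gh\,E_{\sW}(b')\mid h\in\sH(R),\ b'\in(R_1)^m\}.\]
This is exactly the fibre of $q_T$ through $x$. Thus $\GG_T(R)/\HH(R)$ embeds
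in $\YY_T(R)$, and every point of $\YY_T$ lifts to $\GG_T$ after an fppf
covering. It follows that $\YY_T=\GG_T/\HH$.

The same argument applies over any open subset of $\sX_T$. So the open parts of
$\YY_T$ and $\YY_{T'}$ over $\sX_T\cap\sX_{T'}$ both represent
$(\GG_T\cap\GG_{T'})/\HH$. The resulting isomorphisms are the unique ones
compatible with $q_T$ and $q_{T'}$, so they satisfy the cocycle condition.
Gluing the finitely many $\YY_T$ gives a superscheme $\YY$ of finite type. The
$q_T$ glue to a morphism $q:\GG\to\YY$, which is faithfully flat and of finite
presentation. For $x,x'\in\GG(R)$, the conditions $q(x)=q(x')$ and
$x^{-1}x'\in\HH(R)$ are Zariski local on $R$, and they are equivalent on each
chart. Hence they are equivalent, and $\YY=\GG/\HH$ as before.
\end{proof}

\end{document}
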